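\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GF}{\mathcal{G_F}}
\newcommand{\TF}{\mathcal{T_F}}
\newcommand{\AF}{\mathcal{A_F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Every degree sequence and every score sequence\\ has a loopless Gray code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hlad\'ik and Fink (2026) showed that the labeled graphs with a given degree sequence can be ordered so that consecutive graphs differ by a $2$-switch.
We prove that such an order can be generated, from any initial graph, in \emph{constant worst-case time per graph}, with polynomial preprocessing and space.
The same follows for $(0,1)$-matrices with given row and column sums.
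We also prove that the interchange graph of tournaments with a given score sequence, introduced by Brualdi and Li (1984), has a Hamilton path between any two tournaments of opposite parity, and we generate this path in constant worst-case time per tournament.
The main tool is a counting theorem: apart from vertices that no switch can move, only $(nM)^{O(1)}$ degree sequences of length at most $n$ have at most $M$ realizations.
\end{abstract}

\section{Introduction}

A \emph{realization} of a sequence $d=(d_1,\ldots,d_n)$ is a simple graph on $[n]=\{1,\ldots,n\}$ whose vertex $i$ has degree $d_i$.
A \emph{$2$-switch} takes four distinct vertices with edges $pq,rs$ and non-edges $qr,sp$, and exchanges these edges and non-edges.
The realizations of $d$, joined whenever they differ by a $2$-switch, form the \emph{realization graph} $\GF(d)$.
It is connected~\cite{FHM65}, and a Hamilton path in it is a \emph{Gray code} for the realizations.

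The purpose of a Gray code is fast exhaustive generation.
Since each step changes four pairs of vertices, one may hope to spend constant time on each step.
Following Ehrlich~\cite{Eh73}, we call such an algorithm \emph{loopless}.
Precisely, a loopless algorithm runs on a RAM with words of $O(\log n)$ bits.
It uses $n^{O(1)}$ space and $n^{O(1)}$ preprocessing time, and then finds and performs each successive flip in $O(1)$ time in the worst case.

Our main result is the following.

\begin{theorem}\label{thm:graphs}
There is a loopless algorithm that, given a degree sequence $d$ and a realization $S$, traverses a Hamilton path of $\GF(d)$ starting at $S$.
\end{theorem}

The existence of these Gray codes was settled only recently.
The question goes back to Brualdi~\cite{BR80} for matrices and to Barrus~\cite{BA16} for graphs, and it is listed in M\"utze's survey~\cite{Mu23}.
Hlad\'ik and Fink~\cite{HF26} proved that $\GF(d)$ has a Hamilton path from every vertex.
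Baggett and Yan~\cite{BY26} for matrices, and then Baggett~\cite{Ba26} for graphs, proved that the flip graph is Hamilton-laceable if it is bipartite and Hamilton-connected otherwise.
These are existence theorems.

On the algorithmic side, the generation of graphs with prescribed degrees has been studied since James and Riha~\cite{JR76}; see also Kim et al.~\cite{KTEMS09}.
The method of Merino and M\"utze~\cite{MM24} gives polynomial delay, but its steps are edges of a polytope and may change long alternating cycles.
We know of no earlier algorithm that lists the realizations of an arbitrary sequence in constant time per graph, even on average and without any Gray code requirement.
For the middle levels problem, the analogous passage from existence to constant time was made by M\"utze and Nummenpalo~\cite{MN20}.

The $m\times n$ $(0,1)$-matrices with row sums $R$ and column sums $C$ form the \emph{interchange graph} $\AF(R,C)$, whose edges exchange the two $2\times2$ permutation submatrices.
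Arikati and Peled~\cite{AP99} observed that it is a realization graph: view a matrix as a bipartite graph and make one side a clique.
Under this identification interchanges are exactly $2$-switches, so Theorem~\ref{thm:graphs}, applied with $m+n$ vertices, has the following consequence.

\begin{theorem}\label{thm:matrices}
There is a loopless algorithm that traverses a Hamilton path of $\AF(R,C)$ starting at any given matrix.
\end{theorem}

The third classical family with prescribed degrees consists of tournaments.
The \emph{score} of a vertex is its out-degree.
Let $\TF(s)$ be the graph on the tournaments on $[n]$ with score vector $s$, two being adjacent if they differ by the reversal of a directed triangle.
Two tournaments have \emph{opposite parity} if they differ in an odd number of arcs, so $\TF(s)$ is bipartite.
Brualdi and Li~\cite{BL84} introduced this graph, and for the minimum score vectors it is a hypercube~\cite{CCW09}.
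Random walks on all three families are the subject of a line of work begun by Kannan, Tetali and Vempala~\cite{KTV99}; see~\cite{FQW26} for the recent resolution of the matrix case.
To our knowledge, it was not known whether $\TF(s)$ always has a Hamilton path.

\begin{theorem}\label{thm:tournaments}
Any two tournaments of opposite parity with score vector $s$ are joined by a Hamilton path of $\TF(s)$, and there is a loopless algorithm that traverses such a path.
In particular, $\TF(s)$ has a Hamilton cycle whenever it has at least three vertices.
\end{theorem}

Two limitations should be stated.
For graphs and matrices we generate a path, and not the Hamilton cycle whose existence is proved in~\cite{BY26,Ba26}.
Also, the polynomials bounding space and preprocessing have large degree, which we do not optimize.

\subsection{Overview of the proof}

We use the recursion of Hlad\'ik and Fink, which groups realizations by the neighborhood of a pivot vertex; Section~\ref{sec:shifted} states the results that we take from their paper.
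Each call of this recursion needs polynomial time, and there can be as many calls as realizations.
Subproblems with few realizations may still have many vertices, so their cost cannot be charged to their output.

We show that the same small subproblems must keep recurring.
After fixed vertices are discarded, a degree sequence with $N$ realizations can be described by $O(\log N+\log n)$ bits (Theorem~\ref{thm:few}).
The proof counts the ways of moving an edge end along a chain of vertices of decreasing degree, and compares this with the number of ways of undoing such a move.
Section~\ref{sec:graphs} extends the bound to subproblems in which a part of the pivot's neighborhood is prescribed.
Every small subproblem is then solved once and replayed afterwards, while the large ones are rare enough to be paid for by their output (Lemma~\ref{lem:table}).
Tabulating small cases goes back to~\cite{ADKF70}, and smoothing delays with a queue is standard in enumeration; see, e.g.,~\cite{CS19}.

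For tournaments we first have to construct the Hamilton path (Section~\ref{sec:tournaments}).
Parity causes no difficulty unless deleting the pivot can leave a transitive tournament, and a suitable choice of the pivot avoids this.

All logarithms are binary, and we assume $n\ge2$.

\section{Loopless generation by tabulation}

A \emph{task} $\tau$ specifies a set $X(\tau)$ of graphs or tournaments on a subset of $[n]$, a first object, and a condition on the last object.
A \emph{solution} is a list of flips that starts at the first object, visits each member of $X(\tau)$ exactly once, and ends at an object satisfying the condition.
We consider recursive procedures with the following properties, for some constant $c$.

\begin{itemize}
\item[(P1)] The recursion has depth at most $n^c$, and a call makes at most $n^c$ steps outside its subcalls.
All calls write flips to a common list.
A call may withdraw the last flip of a subcall that has just ended, provided that it then writes another flip.
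The net effect of a call is to append a solution of its task, whichever solutions its subcalls return.
\item[(P2)] In $n^c$ steps one can compute a \emph{key} of a task and a labeling of a set of vertices that contains all vertices used by its flips.
If two tasks have the same key, then matching the labels turns each solution of one into a solution of the other.
\item[(P3)] For every $M\ge1$, the tasks with $|X(\tau)|\le M$ have at most $(nM)^c$ different keys.
\end{itemize}

\begin{lemma}\label{lem:table}
A procedure satisfying (P1)--(P3) can be turned into a loopless algorithm for the same tasks.
\end{lemma}
\begin{proof}
Let $Q=n^c$ and $M=Q^3+1$, where we may assume $c\ge2$.
Call a task \emph{small} if $|X(\tau)|\le M$, and \emph{large} otherwise.
We hold back the most recent flip and \emph{release} it when the next one is written, so a released flip is never withdrawn.

We keep a table of solutions indexed by keys, stored as a trie.
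Each call first looks up its key.
If a solution is found, the call replays it in $O(1)$ time per flip.
Otherwise the call is \emph{expanded}, that is, executed as in (P1).
When an expanded call ends having appended fewer than $M$ flips, we store them under its key.
For this purpose we keep the last $M+1$ flips in a circular array, together with a counter of the length of the list.
The counter has $O(n^2)$ bits and is updated only once for a whole replay.

Charge the look-ups of subcalls to their parent.
An expanded call then costs $O(Q^2)$ steps, plus $O(M)$ if it is small.
Expanded small calls with the same key are nested, because the key is in the table as soon as one of them ends.
Hence there are at most $Q(nM)^c$ expanded small calls in the entire run.

Consider any time interval in which $t$ flips are released.
A large call releases at least $M-1$ flips, and calls of equal depth are disjoint in time.
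So at most $Q(t/(M-1)+2)$ large calls meet the interval, and they cost $O(t+Q^3)$ steps.
Replays cost $O(t+1)$ steps, apart from withdrawn flips, which we charge to the calls withdrawing them.
The interval therefore has at most $Ct+P$ steps, where $C$ is a constant and $P=n^{O(1)}$.
The space is polynomial.

Finally, put the released flips into a queue of capacity $L=\lceil P/C\rceil+2$.
The preprocessing runs the procedure until the queue is full or the procedure ends.
In each later round, we run it for $2C$ steps, pausing if the queue becomes full, and then output one flip from the queue.
Suppose that the procedure has not ended and that $q$ complete rounds have passed since the queue was last full.
At least $2q-P/C$ flips have entered the queue since then, and at most $q+1$ have left it.
Thus the queue does not run empty before the procedure ends.
\end{proof}

\section{Degree sequences with few realizations}

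For distinct vertices $u,v$ of a graph $H$, let $D(u,v)=D_H(u,v)$ be the set of neighbors of $u$ that are neither equal nor adjacent to $v$.
Then
\[
|D(u,v)|-|D(v,u)|=\deg u-\deg v .
\]
A \emph{transfer from $u$ to $v$} with \emph{witness} $w\in D(u,v)$ replaces the edge $uw$ by $vw$; we call $u$ and $v$ its \emph{ends}.
The vertices $u,v$ are \emph{incomparable} if $D(u,v)$ and $D(v,u)$ are both nonempty.
A $2$-switch consists of two opposite transfers between incomparable vertices.
A vertex is \emph{active} if it takes part in some $2$-switch of $H$, that is, if it lies in $D(u,v)$ for some incomparable $u,v$.

The next lemma is known from the work of Barrus and West~\cite{BW12}; we give a direct proof.

\begin{lemma}\label{lem:inactive}
A vertex that is inactive in one realization of $d$ is inactive in all of them, and has the same neighborhood in all of them.
\end{lemma}
\begin{proof}
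Let $K$ be the set of neighbors of $x$ in $H$, and $L$ the set of its non-neighbors other than $x$.
Then $x$ is inactive if and only if $D(w,u)=\emptyset$ for all $u\in K$ and $w\in L$.
Since $\GF(d)$ is connected, it suffices to show that this property survives a $2$-switch replacing $pq,rs$ by $qr,sp$.
The switch avoids $x$.
The vertices $p,r$ are incomparable, so they lie both in $K$ or both in $L$; the same holds for $q,s$.

Suppose that $y\in D(w,u)$ after the switch, with $u\in K$ and $w\in L$.
Then $wy$ was added or $uy$ was removed.
In the first case, by symmetry, $(w,y)=(r,q)$.
So $p\in L$, and the edge $pq$ forces $uq\in H$; this edge is not removed, a contradiction.
In the second case, by symmetry, $(u,y)=(p,q)$.
So $r\in K$, and the non-edge $rq$ forces $wq\notin H$; this pair is not added, a contradiction.
\end{proof}

In the rest of this section, $d_1\ge\cdots\ge d_n$ is a degree sequence with exactly $N$ realizations.

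\begin{lemma}\label{lem:back}
Let $(u_i,v_i)$ be pairs of vertices with $d_{u_i}\ge d_{v_i}$, such that every vertex lies in at most two pairs.
Then every realization satisfies $\sum_i|D(v_i,u_i)|\le13\log N$.
\end{lemma}
\begin{proof}
Match $D(v_i,u_i)$ injectively into $D(u_i,v_i)$.
This gives $|D(v_i,u_i)|$ switches on $u_i,v_i$, no two of which change a common pair of vertices.
A pair $\{x,y\}$ can be changed by one of these switches only if $x$ or $y$ lies in $\{u_i,v_i\}$.
So, over all $i$, it is changed by at most four switches, and each switch conflicts with at most twelve others.
We can therefore keep a thirteenth of the switches with no conflicts.
Every subset of these can be performed, and different subsets give different realizations.
\end{proof}

Fix a realization $H$ and put $g_j=d_j-d_{j+1}$ for $j<n$.
An index $j$ is \emph{covered} if there are incomparable vertices $\alpha,\beta$ of $H$ with $\alpha\le j<\beta$.

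\begin{lemma}\label{lem:gaps}
We have $\sum_{j\text{ covered}}\log(1+g_j)=O(\log N)$.
\end{lemma}
\begin{proof}
Choose a minimal family of incomparable pairs $\alpha<\beta$ that covers all covered indices, and sort it by $\alpha$.
By minimality, the intervals $[\alpha,\beta]$ in odd positions are pairwise disjoint, and so are those in even positions.
For each pair choose a transfer from $\beta$ to $\alpha$.
Among disjoint intervals, two such transfers can change a common pair of vertices only if the witness of each is an end of the other.
So each transfer conflicts with at most one other.
Hence the family splits into four subfamilies, each consisting of disjoint intervals whose transfers can be performed simultaneously.

It suffices to bound the sum over the indices covered by one subfamily.
Let it have $t$ intervals; by Lemma~\ref{lem:back}, $t\le13\log N$.
Let $H'$ be obtained by performing its transfers.
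In $H'$, each $\alpha$ has degree $d_\alpha+1$ and each $\beta$ has degree $d_\beta-1$.

Cut each interval into \emph{steps} from left to right: a step starting at $x$ ends at the first $y$ with $d_x-d_y\ge64$, or at $\beta$ if that comes earlier.
List all steps from left to right as $(x_i,y_i)$, $i\in[\ell]$, and let $\delta_i=d_{x_i}-d_{y_i}$.
Starting from $H'$, perform a transfer from $x_i$ to $y_i$ for $i=1,\ldots,\ell$.
Just before the $i$-th transfer, $x_i$ has degree $d_{x_i}+1$ and $y_i$ has degree at most $d_{y_i}$.
So there are at least $\prod_i(\delta_i+1)$ possible sequences of witnesses $w_1,\ldots,w_\ell$, and each of them ends in a realization of $d$.

We bound the number of sequences that end in a given realization $T$.
Just after the $i$-th transfer, $w_iy_i$ is an edge and $w_ix_i$ is not.
If neither pair changes later, then $w_i\in D_T(y_i,x_i)$.
If a later transfer changes one of them, then either it is transfer $i+1$ and $w_i=w_{i+1}$, or its witness is $x_i$ or $y_i$ and $w_i$ is one of its ends.
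Thus $w_i$ belongs to a list that is determined by $T$ and $w_{i+1},\ldots,w_\ell$, and has length at most
\[
|D_T(y_i,x_i)|+1+2m_i ,
\]
where $m_i$ counts the later transfers with witness $x_i$ or $y_i$.
A vertex is an end of at most two steps, so $\sum_i m_i\le2\ell$.
By Lemma~\ref{lem:back}, the lists have total length at most $13\log N+5\ell$.

The sequence of witnesses is recovered, from last to first, from its positions in these lists.
There are at most $2^\sigma$ sequences of $\ell$ positive integers with sum at most $\sigma$.
Summing over the $N$ choices of $T$, we obtain
\begin{equation}\label{eq:count}
\sum_{i=1}^{\ell}\log(1+\delta_i)\le14\log N+5\ell .
\end{equation}
All but at most $t$ steps have $\delta_i\ge64$, so the left side is at least $6(\ell-t)$.
This gives $\ell\le92\log N$, and so both sides of~\eqref{eq:count} are $O(\log N)$.
Within one step, the gaps $g_j$ other than the last sum to at most $63$.
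The step therefore contributes at most $63+\log(1+\delta_i)$ to the sum in the lemma.
\end{proof}

Let $s_\delta$ be the number of vertices of degree $\delta$, and define the \emph{weight}
\[
\omega(d)=\prod_{\delta}(1+s_\delta)\prod_{j<n}(1+g_j).
\]

\begin{theorem}\label{thm:few}
Fix $h\ge0$.
If the inactive vertices of $d$ have at most $h$ different degrees, then $\omega(d)\le(nN)^{O(1)}$.
Consequently, there are at most $(nM)^{O(1)}$ such non-increasing sequences with at most $n$ terms and at most $M$ realizations.
\end{theorem}
\begin{proof}
For a vertex $x$, list the other vertices in increasing order.
An \emph{ascent} of $x$ is a non-neighbor followed directly by a neighbor, and a \emph{descent} is the reverse.
Call $x$ \emph{monotone} if it has no ascent.
An ascent places $x$ in some $D(j+1,j)$ or $D(j+2,j)$.
By Lemma~\ref{lem:back}, there are at most $26\log N$ ascents in total.
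So the non-monotone vertices number at most $26\log N$, and together they have at most $52\log N$ descents.

Suppose that $x$ is monotone and $x\in D(j,j+1)$.
Then its neighborhood is $[j]\setminus\{x\}$, so its degree is $j-1$ or $j$.
If $x$ is also active, then $x\in D(\alpha,\beta)$ for an incomparable pair, and necessarily $\alpha\le j<\beta$.
In that case $j$ is covered.

We first bound the gaps.
If $j$ is not covered, then $D(j,j+1)$ contains no active monotone vertex.
For all but at most $2h$ values of $j$, it contains no inactive monotone vertex either.
For the remaining uncovered indices, $g_j\le|D(j,j+1)|$ is at most the number of descents of non-monotone vertices at $j$.
Together with Lemma~\ref{lem:gaps}, this gives
\begin{equation}\label{eq:gaps}
\sum_{j<n}\log(1+g_j)=O(\log N+\log n).
\end{equation}
In particular, the number of different degrees is $O(\log N+\log n)$.

Next we bound the multiplicities.
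The degrees of inactive vertices contribute at most $(n+1)^h$ to $\omega(d)$.
Let $\delta$ be any other degree, and let $e_\delta$ be the number of non-monotone vertices of degree $\delta$.
A monotone vertex $x$ of degree $\delta$ is active, so it has a neighbor and a non-neighbor.
Its last neighbor $j$ lies in $\{\delta,\delta+1\}$, and either $x=j+1$ or $x\in D(j,j+1)$.
Since $|D(j,j+1)|=g_j+|D(j+1,j)|$, we get
\[
\log(1+s_\delta)\le e_\delta+2+\sum_{j\in\{\delta,\delta+1\},\ j<n}\bigl(\log(1+g_j)+|D(j+1,j)|\bigr).
\]
Sum this over the degrees that occur.
By~\eqref{eq:gaps} and Lemma~\ref{lem:back}, the total is $O(\log N+\log n)$, which proves the bound on $\omega(d)$.

A non-increasing sequence is determined by its last term and by the alternating list of its multiplicities and positive gaps.
Since $\sum_{x\ge1}(1+x)^{-2}<2/3$, the sum of $\prod_i(1+x_i)^{-2}$ over all finite lists of positive integers is less than $3$.
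So fewer than $3K^2$ lists satisfy $\prod_i(1+x_i)\le K$, and the second claim follows.
\end{proof}

\section{Splitting shifted families}\label{sec:shifted}

Let $W$ be an ordered set of size at most $n$, identified with $[\,|W|\,]$.
A nonempty family $\cS$ of $k$-subsets of $W$ is \emph{shifted} if replacing an element of a member by a smaller non-element always gives a member.
Its least member is $[k]$.
Two sets are \emph{adjacent} if they differ by one exchange.
A pair $(A,B)$ is \emph{admissible} if the resulting graph on $\cS$ has a Hamilton path from $A$ to $B$; this includes $A=B$ when $|\cS|=1$.

If $\cS$ lacks $[k-1]\cup\{k+2\}$ or $[k+1]\setminus\{k-1\}$, or if $k\le1$, then its graph is complete.
If it contains both but lacks $[k-2]\cup\{k,k+2\}$, it is a \emph{hook}.
The graph of a hook consists of two nonempty cliques with no edge between them, and two further sets adjacent to everything, namely the \emph{arms} $[k]$ and $[k-1]\cup\{k+1\}$; see~\cite[Lemma 2.1]{HF26}.
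In both cases, every member is within one exchange of $[k]$.

\begin{theorem}[Hlad\'ik and Fink {\cite[Theorem 2.2 and its proof]{HF26}}]\label{thm:HF}
Let $A,B$ be distinct members of a shifted family $\cS$.
\begin{itemize}
\item[(i)] The pair $(A,B)$ is admissible unless $\cS$ is a hook and $A,B$ are its arms.
\item[(ii)] Suppose that $\cS$ is not a hook and its graph is not complete.
Then there is $i\in A\triangle B$ with the following property.
Split $\cS$ according to the presence of $i$ into $\cS_A\ni A$ and $\cS_B\ni B$.
There are adjacent sets $A'\in\cS_A$ and $B'\in\cS_B$, each within two exchanges of $[k]$, such that $(A,A')$ is admissible in $\cS_A$ and $(B',B)$ is admissible in $\cS_B$.
\end{itemize}
\end{theorem}

Part (i) was also proved by Baggett~\cite[Theorem 1.2]{Ba26}.
Part (ii) records the sets exhibited in the five cases of the proof in~\cite{HF26}.

\begin{lemma}\label{lem:split}
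Let $\cS$ be a shifted family with a polynomial-time membership test, and let $(A,B)$ be admissible with $A\ne B$.
In polynomial time, we can partition $\cS$ into families $\cS_1,\ldots,\cS_t$, where $2\le t\le n$, and find an admissible pair $(A_i,B_i)$ in each $\cS_i$, such that
\begin{itemize}
\item $\cS_i$ consists of all members of $\cS$ that agree with $A_i$ outside a set $W_i\subsetneq W$, and
\item $A_1=A$, $B_t=B$, and $B_i$ is adjacent to $A_{i+1}$ for $i<t$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\cS$ is a hook or its graph is complete, write down a Hamilton path from $A$ to $B$ and use its members as singleton families, with $W_i=\emptyset$.
Otherwise, search through the polynomially many candidates $i,A',B'$ in Theorem~\ref{thm:HF}(ii).
Both halves are shifted on $W\setminus\{i\}$, so admissibility can be tested by Theorem~\ref{thm:HF}(i).
\end{proof}

For a degree sequence $d$ and a vertex $\mu$, let $\cN(d,\mu)$ be the family of neighborhoods of $\mu$ in the realizations of $d$.
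Membership can be tested in polynomial time, since it asks whether the residual sequence has a realization.
For distinct vertices $a,b$, call a graph \emph{$(a,b)$-ready} if $D(a,b)\neq\emptyset$.

\begin{lemma}[Hlad\'ik and Fink {\cite[Lemmas 3.1, 5.1 and 4.6]{HF26}}]\label{lem:HF}
Let $d$ be a degree sequence.
\begin{itemize}
\item[(i)] For every $\mu$, the family $\cN(d,\mu)$ is shifted when the vertices are ordered by non-increasing degree.
\item[(ii)] Let $B$ and $(B\setminus\{b\})\cup\{a\}$ belong to $\cN(d,\mu)$, with $b\in B$ and $a\notin B$.
Then there is a realization $G$ in which $\mu$ has neighborhood $B$ and $G-\mu$ is $(a,b)$-ready.
\item[(iii)] Suppose that some realization is $(a,b)$-ready, and let $S$ be any realization.
Then there are $\mu\notin\{a,b\}$ and $B\in\cN(d,\mu)$ such that $a\in B$, $b\notin B$, and $(N_S(\mu),B)$ is admissible.
\end{itemize}
\end{lemma}

Here (iii) combines the two alternatives of~\cite[Lemma 4.6]{HF26} with Theorem~\ref{thm:HF}(i), as in the proof of~\cite[Lemma 5.2]{HF26}.

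The pair $\mu,B$ in (iii) can be found in polynomial time.
For each $\mu$, the members containing $a$ and avoiding $b$, if there are any, form a shifted family on the remaining vertices.
At most two of them fail to be admissible with $N_S(\mu)$.
A shifted family with at least three members has three within two exchanges of its least member, so it suffices to try these sets.
In the same way, for any $\mu$ we can find some $B$ that is admissible with $N_S(\mu)$.

\section{Loopless Gray code in realization graphs}\label{sec:graphs}

A \emph{graph task} is a tuple $\tau=(S,\mu,W,B,P)$.
Here $S$ is a graph on a set $V\subseteq[n]$, the vertex $\mu\in V$ is the \emph{pivot}, and $B\subseteq W\subseteq V\setminus\{\mu\}$.
The entry $P$ is either empty or a pair $(a,b)$ of distinct vertices of $V\setminus\{\mu\}$.

The set $X(\tau)$ consists of the graphs on $V$ that have the same degrees as $S$ and agree with $S$ on all pairs $\mu x$ with $x\notin W$.
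The first object is $S$.
The last object $G$ must satisfy $N_G(\mu)\cap W=B$, and if $P=(a,b)$, then $G-\mu$ must be $(a,b)$-ready.
The family
\[
\cS(\tau)=\{N_G(\mu)\cap W;\ G\in X(\tau)\}
\]
is shifted by Lemma~\ref{lem:HF}(i).
We consider only tasks in which $(N_S(\mu)\cap W,B)$ is admissible in $\cS(\tau)$ and some member of $X(\tau)$ satisfies the condition on the last object.

A pair of vertices is \emph{free} if it is an edge of some but not all members of $X(\tau)$.
This is an $f$-factor question, so it can be decided in polynomial time by Tutte's reduction to matching~\cite{Tu54}.

\begin{lemma}\label{lem:procedure}
Graph tasks are solved by a procedure satisfying (P1).
\end{lemma}
\begin{proof}
If no pair is free, the empty list is a solution.

Suppose that $|\cS(\tau)|=1$.
Then $X(\tau)$ is identified with the set of all realizations of the degree sequence of $S-\mu$.
If $P=(a,b)$, choose a new pivot $\mu'$ and a set $B'$ for $S-\mu$ by Lemma~\ref{lem:HF}(iii).
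If $P$ is empty, choose any $\mu'$ and any admissible $B'$.
We call the task $(S-\mu,\mu',V\setminus\{\mu,\mu'\},B',\emptyset)$.
When $P=(a,b)$, its last graph has $\mu'\in D(a,b)$, as required.

Suppose that $|\cS(\tau)|\ge2$.
Apply Lemma~\ref{lem:split}, and treat the families $\cS_1,\ldots,\cS_t$ in turn, starting from $S_1=S$.
For $i<t$, write $A_{i+1}=(B_i\setminus\{b\})\cup\{a\}$.
Call the task $(S_i,\mu,W_i,B_i\cap W_i,(a,b))$, which is permitted by Lemma~\ref{lem:HF}(ii).
Its last graph has a vertex $u\ne\mu$ in $D(a,b)$.
Replacing $au,\mu b$ by $bu,\mu a$ is a $2$-switch, and it produces a graph $S_{i+1}$ whose pivot has neighborhood $A_{i+1}$ in $W$.
Finally, call $(S_t,\mu,W_t,B\cap W_t,P)$.
The sets of graphs of these subtasks partition $X(\tau)$, so the concatenation is a solution.

Every subcall either deletes a vertex or shrinks $W$.
Thus the depth is $O(n^2)$, and the work in a call is polynomial.
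\end{proof}

To define the key, we \emph{reduce} the task as follows.
\begin{itemize}
\item Remove from $W$ and $B$ every $x$ for which $\mu x$ is not free, and delete all edges from $\mu$ to vertices outside the new set $W$.
\item Let $U$ consist of $\mu$, the vertices in $P$, and the ends of all free pairs.
If $P=(a,b)$ and $D_S(a,b)$ has a vertex outside $U$, then the condition given by $P$ always holds, and we make $P$ empty.
\item Delete all vertices outside $U$.
\end{itemize}
Only pairs that are not free have been discarded.
Restriction is therefore a bijection between the old and new sets of graphs, and the two tasks have the same solutions.

Let $d'(x)$ be the degree of $x$ in the reduced graph.
Label $\mu$ first, and then the other vertices of $U$ in non-increasing order of $d'$, breaking ties first by membership in $W$ and then arbitrarily.
The key is the reduced task written in these labels.
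It satisfies (P2).

\begin{lemma}\label{lem:keys}
The graph tasks with $|X(\tau)|\le M$ have at most $(nM)^{O(1)}$ keys.
\end{lemma}
\begin{proof}
Consider a reduced task, and let $k=d'(\mu)$.
The set $A_0$ of the first $k$ vertices of $W$ is the least member of $\cS(\tau)$.
Let $d_0$ be the sequence on $U\setminus\{\mu\}$ obtained from $d'$ by subtracting one on $A_0$.
It has at least one and at most $M$ realizations.
We claim that its inactive vertices have at most five different degrees.

At most two vertices of $U\setminus\{\mu\}$ lie on no free pair, namely those that came from $P$.
If $W=\emptyset$, all the others are active by Lemma~\ref{lem:inactive}.
So assume $W\ne\emptyset$, in which case $0<k<|W|$.
Let $x_0$ be the last vertex of $A_0$, let $y_0$ be the first vertex of $W\setminus A_0$, and put $\theta=d'(y_0)$ and $Z=\{x\in W;\ d'(x)=\theta\}$.

\medskip
\textbf{Case 1: vertices of $W$.}
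Let $x\in A_0$ and $y\in W\setminus A_0$, where $x=x_0$ or $y=y_0$.
The set $(A_0\setminus\{x\})\cup\{y\}$ is the least $k$-set containing $y$ or the least one avoiding $x$, respectively.
Since $\mu x$ and $\mu y$ are free, it belongs to $\cS(\tau)$.
Take a graph with this neighborhood and delete $\mu$.
Then $x$ has degree $d'(x)$ and $y$ has degree $d'(y)-1$.

If $d'(x)>d'(y)$, there are two different transfers from $x$ to $y$.
They give two realizations of $d_0$ in which the neighborhoods of both $x$ and $y$ differ.
By Lemma~\ref{lem:inactive}, both vertices are active.
It follows that every inactive vertex of $W$ lies in $Z$, and so its value of $d_0$ is $\theta$ or $\theta-1$.

\medskip
\textbf{Case 2: vertices outside $W$.}
Let $v\notin W\cup\{\mu\}$ be inactive and lie on a free pair.
Let $F$ be its neighborhood in the realizations of $d_0$.
Some $G\in X(\tau)$ has $N_G(v)\ne F$.

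Write $A=N_G(\mu)$.
Suppose that $x\in A_0\setminus A$ and $y\in A\setminus A_0$ satisfy $d'(x)>d'(y)$.
Then $G-\mu$ admits at least two transfers from $x$ to $y$, and we choose one whose witness is not $v$.
Performing it and replacing $\mu y$ by $\mu x$ gives a member of $X(\tau)$ with the same neighborhood of $v$.
After repeating this, we may assume that $A\triangle A_0\subseteq Z$.

A permutation of $Z$ now maps $G-\mu$ to a realization of $d_0$, and hence maps $N_G(v)$ to $F$.
So $F$ is not invariant under all permutations of $Z$.
It is invariant under those that preserve $d_0$.
Therefore $x_0,y_0\in Z$, and $F$ contains exactly one of them.

In any fixed realization of $d_0$, we thus have $v\in D(x_0,y_0)\cup D(y_0,x_0)$.
As $v$ is inactive, $x_0$ and $y_0$ are not incomparable, so this union has size $d_0(y_0)-d_0(x_0)=1$.
Hence there is at most one such vertex $v$, and the claim follows.

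\medskip
By Theorem~\ref{thm:few}, there are $(nM)^{O(1)}$ possibilities for the sorted sequence $d_0$, and each has weight $(nM)^{O(1)}$.
For each degree, specify how many of its vertices lie in $A_0$ and how many in $W\setminus A_0$.
This can be done in at most $\omega(d_0)^2$ ways, and it determines $d'$, $W$ and $X(\tau)$ in the labels of the key.
There remain at most $M$ choices for each of $S$ and $B$, and at most $n^2$ choices for $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Choose any vertex $\mu$ and a set $B\in\cN(d,\mu)$ that is admissible with $N_S(\mu)$.
A solution of the task $(S,\mu,[n]\setminus\{\mu\},B,\emptyset)$ is a Hamilton path of $\GF(d)$ starting at $S$.
Lemmas~\ref{lem:procedure} and~\ref{lem:keys} allow us to apply Lemma~\ref{lem:table}.
\end{proof}

\section{Hamilton path in tournament interchange graphs}\label{sec:tournaments}

If two tournaments have the same scores, the arcs of one that are reversed in the other decompose into directed cycles.
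Conversely, reversing a directed cycle preserves the scores.
A tournament is the only one with its scores if it is transitive, and it has a directed triangle otherwise.
A tournament with given scores and some prescribed arcs can be found, if one exists, by a network flow computation.

Fix a score vector $s$ and a vertex $\mu$.
We call $\mu$ \emph{safe} if there is no tournament $T$ with scores $s$ for which $T-\mu$ is transitive.
A transitive tournament has a vertex of score $0$, so $\mu$ is safe whenever all other vertices have score at least $2$.

\begin{lemma}\label{lem:outshift}
Prescribe the arcs between $\mu$ and the vertices outside a set $W$, consistently with $s$.
Let $\cS$ be the family of possible out-neighborhoods of $\mu$ within $W$.
Then $\cS$ is shifted when $W$ is ordered by non-decreasing score, and it is not a hook.
\end{lemma}
\begin{proof}
Let $\mu\to b$ and $a\to\mu$ in $T$, with $a,b\in W$ and $s_a\le s_b$.
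In $T-\mu$ the score of $b$ exceeds that of $a$, so there is a path of length at most two from $b$ to $a$.
Reversing the resulting cycle through $\mu$ replaces $b$ by $a$.
Thus $\cS$ is shifted.

Let $A_1,A_2\in\cS$ and $b\in A_1\setminus A_2$, and compare two tournaments with these out-neighborhoods.
The arc $\mu\to b$ lies on a directed cycle of arcs on which they differ.
This cycle enters $\mu$ from some $a\in A_2\setminus A_1$, so $(A_1\setminus\{b\})\cup\{a\}\in\cS$.
In a hook this fails for $A_1=[k-1]\cup\{k+2\}$, $A_2=[k+1]\setminus\{k-1\}$ and $b=k-1$.
\end{proof}

\begin{lemma}\label{lem:interface}
Let $\mu$ be safe, and let $B$ and $(B\setminus\{b\})\cup\{a\}$ be possible out-neighborhoods of $\mu$, with $b\in B$ and $a\notin B$.
Then there are tournaments of both parities in which $\mu$ has out-neighborhood $B$ and $b\to a$.
They can be found in polynomial time.
\end{lemma}
\begin{proof}
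Take $T$ in which $\mu$ has out-neighborhood $B$.
Comparison with the other out-neighborhood gives a directed path from $b$ to $a$ in $T-\mu$.
If $a\to b$, reverse the cycle formed by this path and this arc.
So we may assume $b\to a$.
Let $T'$ be obtained by reversing the triangle $\mu\to b\to a\to\mu$.

Let $\Gamma$ be $T-\mu$ without the arc $ba$.
If $\Gamma$ were acyclic, one of the two orientations of the pair $ab$ would extend it to a transitive tournament.
Then $T-\mu$ or $T'-\mu$ would be transitive, although $\mu$ is safe.
So $\Gamma$ has a directed cycle.
A shortest one is a triangle, since a longer cycle has a chord other than $ab$.
Reversing this triangle gives the other parity.
\end{proof}

We use two kinds of tasks.
Both have a prescribed first tournament $S$ and last tournament $T$, with the same scores and opposite parity, on a set $V\subseteq[n]$.
\begin{itemize}
\item In a \emph{full task}, $X(\tau)$ consists of all tournaments on $V$ with these scores.
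\item A \emph{pivot task} also specifies a safe vertex $\mu$ and a set $W\subseteq V\setminus\{\mu\}$.
Here $X(\tau)$ consists of those tournaments that agree with $S$ on the arcs between $\mu$ and $V\setminus W$.
We require $T\in X(\tau)$.
We also require that $\mu$ has different out-neighborhoods in $S$ and $T$, unless its out-neighborhood is constant on $X(\tau)$.
\end{itemize}

\begin{lemma}\label{lem:tprocedure}
All full tasks and pivot tasks have solutions, given by a procedure satisfying (P1).
\end{lemma}
\begin{proof}
Consider a pivot task.
If the out-neighborhood of $\mu$ is constant, delete $\mu$ and call the resulting full task.
Otherwise the out-neighborhoods in $S$ and $T$ form an admissible pair, by Lemma~\ref{lem:outshift} and Theorem~\ref{thm:HF}(i), and we apply Lemma~\ref{lem:split}.

We treat the families $\cS_i$ in turn, entering each at a tournament with the parity of $S$.
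For $i<t$, write $A_{i+1}=(B_i\setminus\{b\})\cup\{a\}$.
By Lemma~\ref{lem:interface}, there is a tournament of the opposite parity in which $\mu$ has out-neighborhood $B_i$ within $W$ and $b\to a$.
Call the pivot task on $W_i$ that ends there, and then reverse the triangle $\mu\to b\to a\to\mu$.
The result has the parity of $S$ and starts the next subtask.
The last subtask ends at $T$.

For a full task we distinguish four cases.

\medskip
\textbf{Case 1: some vertex has score $0$.}
All arcs at this vertex are fixed, so we delete it.

\medskip
\textbf{Case 2: all scores are at least $2$.}
Every vertex is safe.
Choose one whose out-neighborhoods in $S$ and $T$ differ, and call the pivot task with $W=V\setminus\{\mu\}$.

\medskip
\textbf{Case 3: one vertex $\mu$ has score $1$, and all others have score at least $2$.}
The vertex $\mu$ is safe.
If its out-neighbors in $S$ and $T$ differ, proceed as in Case~2.
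Otherwise let $z$ be the common out-neighbor.
Solve the full task from $S-\mu$ to $T-\mu$ and withdraw its last flip.
We are now at a neighbor $R$ of $T$, and we have visited every tournament with $\mu\to z$ except $T$.

Since $z$ has score at least $2$, we can choose distinct $y,y'$ with $z\to y$ in $R$ and $z\to y'$ in $T$.
Reverse the triangle $\mu\to z\to y\to\mu$ in $R$ to obtain $R'$.
Reverse $\mu\to z\to y'\to\mu$ in $T$ to obtain $T'$.
The tournaments $R'$ and $T'$ have opposite parity and differ at $\mu$.
We move to $R'$, solve the pivot task from $R'$ to $T'$ with $W=V\setminus\{\mu,z\}$, and move to $T$.

\medskip
\textbf{Case 4: two vertices $v,z$ have score $1$.}
Split the tournaments into two halves according to the arc between $v$ and $z$.
In the half with $v\to z$, all arcs at $v$ are fixed.
So this half is identified with all tournaments on $V\setminus\{v\}$ having the residual scores, and the other half is symmetric.

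Let $\varphi$ exchange the names $v$ and $z$.
It is an isomorphism between the halves.
Every tournament $R$ is adjacent to $\varphi(R)$: if $v\to z$ and $y$ is the out-neighbor of $z$, then $\varphi(R)$ arises by reversing $v\to z\to y\to v$.

Suppose that $S$ and $T$ lie in different halves.
If the halves are singletons, one flip is a solution.
Otherwise choose a neighbor $R$ of $S$ in its half.
Traverse that half from $S$ to $R$, move to $\varphi(R)$, and traverse the other half from $\varphi(R)$ to $T$.

Suppose that $S$ and $T$ lie in the same half.
Traverse it from $S$ to $T$ and withdraw the last flip, arriving at a neighbor $R$ of $T$.
Move to $\varphi(R)$, traverse the other half from $\varphi(R)$ to $\varphi(T)$, and move to $T$.

\medskip
In every subtask the two prescribed tournaments have opposite parity.
Each subcall deletes a vertex, shrinks $W$, or passes from a full task to a pivot task.
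Hence the recursion has depth $O(n^2)$, and correctness follows by induction.
\end{proof}

As before, a pair of vertices is \emph{free} if both of its orientations occur in $X(\tau)$.
Equivalently, its arc lies on a directed cycle of $S$ that uses no prescribed arc at the pivot.

\begin{lemma}\label{lem:tsmall}
If $|X(\tau)|=N$, then at most $11\log N+3$ vertices lie on free pairs.
\end{lemma}
\begin{proof}
A strong tournament on $m\ge3$ vertices has a Hamilton cycle~\cite{Ca59}.
Choose $\lfloor m/3\rfloor\ge m/5$ disjoint triples of consecutive vertices on this cycle.
Each triple either is a directed triangle or has a middle vertex that the cycle can skip.
If at least half of them are triangles, reverse any subset of these.
Otherwise, skip any subset of the skippable vertices and reverse the resulting cycle.
In both cases we obtain at least $2^{m/10}$ tournaments with the same scores.

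Let $C_1,\ldots,C_r$ be the strong components of $S-\mu$, or of $S$ for a full task, with all arcs between components directed forward.
The components can be changed independently, so the nontrivial ones have at most $10\log N$ vertices in total.

Any other vertex on a free pair lies on a cycle through $\mu$ that uses no prescribed arc.
Let $C_\alpha$ be the first component containing an out-neighbor $u\in W$ of $\mu$.
Let $C_\beta$ be the last component containing an in-neighbor $w\in W$ of $\mu$.
Every such cycle stays in $\{\mu\}\cup C_\alpha\cup\cdots\cup C_\beta$.
If $\alpha<\beta$, then any set of singleton components strictly between them can be placed on a cycle $\mu\to u\to\cdots\to w\to\mu$, and different sets give different reversals.
So there are at most $\log N$ such components.
At most three vertices remain, namely $\mu$ and possibly $C_\alpha$ and $C_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tournaments}]
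Lemma~\ref{lem:tprocedure} gives the Hamilton path and (P1).
Taking $S$ and $T$ adjacent gives a Hamilton cycle when $\TF(s)$ has at least three vertices.

To define the key, keep only the pivot, if there is one, and the vertices on free pairs.
Delete the arcs between the pivot and the vertices outside $W$.
Label the remaining vertices in order of their out-degree in what is left, with the pivot first.
The key consists of the restrictions of $S$, $T$ and $W$ in these labels.
Only pairs that are not free were discarded, so (P2) holds.

If $|X(\tau)|\le M$, then by Lemma~\ref{lem:tsmall} the key has $k=O(1+\log M)$ vertices.
There are $2^{O(k)}$ choices for their sorted out-degrees and for $W$.
These determine $X(\tau)$ in the labels of the key, leaving at most $M^2$ choices for $S$ and $T$.
So (P3) holds, and Lemma~\ref{lem:table} completes the proof.
\end{proof}

\end{document}
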